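\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\lap}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[The no-sign obstacle problem]{The Sharp Constant and All Moduli of Continuity in the No-Sign Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersson, Lindgren and Shahgholian proved that solutions of
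$$
\lap u=f\chi_{\{u\ne0\}}\quad\text{in }B_1\subset\R^n
$$
are $C^{1,1}$ when $f=\lap v$ with $v\in C^{1,1}$. We find the best constant in their estimate: $\|D^2u\|_{L^\infty(B_{1/2})}\le n\|D^2v\|_{L^\infty}+C\|u\|_{L^1}$. We also show that $\nabla u$ inherits every concave modulus of continuity of $\nabla v$, up to a dimensional constant. In particular $v\in C^{1,\alpha}$ gives $u\in C^{1,\alpha}$ for all $\alpha\in(0,1]$. The same proof shows that, in an arbitrary bounded open set, the modulus of continuity of the gradient of a harmonic function is controlled by its modulus on the boundary, with the sharp factor $n-1$ in the Lipschitz case.
\end{abstract}
\maketitle

\section{Introduction}
This paper answers two questions about the no-sign obstacle problem
\begin{equation}\label{main}
\lap u=f\chi_{\{u\ne0\}}\quad\text{in }B_1\subset\R^n,\qquad f=\lap v,\quad n\ge2.
\end{equation}
The first is how large $D^2u$ can be compared with $D^2v$. The second is how regular $u$ is when $v$ is less than $C^{1,1}$, so that $f$ may be only a distribution.

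We use a formulation that makes sense for such data:
\begin{equation}\label{weak}
u,v\in C^1(B_1),\qquad u\in L^1(B_1),\qquad u-v\text{ is harmonic in }\{\nabla u\ne0\}.
\end{equation}
If $f$ is bounded, an integrable solution of \eqref{main} is $C^1$ and $u-v$ is harmonic in $\{u\neq0\}$. For any $v\in C^1$ these two properties imply \eqref{weak}, because $\{u=0,\ \nabla u\ne0\}$ is a $C^1$ hypersurface and is therefore removable for $C^1$ harmonic functions. The requirement $u\in C^1$ is the free boundary condition. It cannot be dropped, as $u=x_1^+$, $v=0$ shows.

\subsection{Known results}
In the classical obstacle problem the gradient of the solution is as continuous as the gradient of the obstacle, up to the Lipschitz threshold; see Caffarelli and Kinderlehrer \cite{CK} and Caffarelli \cite{Caf}. The proofs rely on the sign conditions in the variational inequality.

For \eqref{main}, $C^{1,1}$ regularity was obtained by Caffarelli, Karp and Shahgholian \cite{CKS} for $f=1$, and by Shahgholian \cite{Sh} for Lipschitz $f$. Andersson, Lindgren and Shahgholian \cite[Theorem 1]{ALS} then proved
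\begin{equation}\label{als}
\|D^2u\|_{L^\infty(B_{1/2})}\le C\big(\|D^2v\|_{L^\infty(B_1)}+\|u\|_{L^1(B_1)}\big).
\end{equation}
Their method was extended to the heat equation in \cite{ALSp}, and to convex fully nonlinear equations by Figalli and Shahgholian \cite{FS} and Indrei and Minne \cite{IM}. These works start from a $BMO$ estimate for $D^2u$. They need a bounded right hand side and give no explicit constant.

Our first result is the sharp form of \eqref{als}. Matrices carry the operator norm, so $\|D^2v\|_{L^\infty(B_1)}$ is the Lipschitz constant of $\nabla v$.

\begin{thm}[The sharp $C^{1,1}$ estimate]\label{thm1}
Assume \eqref{weak} and $v\in C^{1,1}(B_1)$. Then
\begin{equation}\label{sharp}
\|D^2u\|_{L^\infty(B_{1/2})}\le n\|D^2v\|_{L^\infty(B_1)}+C\|u\|_{L^1(B_1)},
\end{equation}
where $C$ depends only on $n$. The factor $n$ cannot be lowered, whatever the value of $C$, even for solutions of \eqref{main}. Moreover, at every $x^0\in B_1$ in the support of $\lap(u-v)$,
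\begin{equation}\label{atfb}
\lim_{r\to0}\|D^2u\|_{L^\infty(B_r(x^0))}\le n\|D^2v\|_{L^\infty(B_1)}.
\end{equation}
\end{thm}

The second result removes the hypothesis $v\in C^{1,1}$. By a \emph{modulus} we mean a concave non-decreasing function $\omega:[0,\infty)\to[0,\infty)$. A map $V$ \emph{has modulus $\omega$} on a set if $|V(x)-V(y)|\le\omega(|x-y|)$ there.

\begin{thm}[All moduli of continuity]\label{thm2}
Assume \eqref{weak} and let $\nabla v$ have modulus $\omega$ in $B_1$. Then for $x,y\in B_{1/2}$
$$
|\nabla u(x)-\nabla u(y)|\le C\big(\omega(|x-y|)+\|u\|_{L^1(B_1)}|x-y|\big),
$$
where $C$ depends only on $n$. More precisely, if $\omega(t)=a+Lt$, then for every $\e>0$
\begin{equation}\label{twopar}
|\nabla u(x)-\nabla u(y)|\le(n+\e)L|x-y|+C_\e\big(a+\|u\|_{L^1(B_1)}|x-y|\big).
\end{equation}
\end{thm}

The proof also gives a result with no obstacle in it. We call $U:\Omega\to\R^n$ a \emph{harmonic field} if it is locally the gradient of a harmonic function.

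\begin{thm}[From the boundary to the closure]\label{thm3}
Let $\Omega\subset\R^n$ be any bounded open set, and let $U\in C(\overline\Omega;\R^n)$ be a harmonic field in $\Omega$. If $U$ has modulus $a+Lt$ on $\dd\Omega$, then for every $\e>0$
\begin{equation}\label{solid}
|U(x)-U(y)|\le(n-1+\e)L|x-y|+C_\e a,\qquad x,y\in\overline\Omega.
\end{equation}
Consequently a modulus $\omega$ on $\dd\Omega$ gives the modulus $C\omega$ on $\overline\Omega$, and
$$
\Lip(U;\overline\Omega)\le(n-1)\Lip(U;\dd\Omega).
$$
The factor $n-1$ is best possible, and \eqref{solid} is false for $\e=0$ if $a>0$ is allowed.
\end{thm}

In the plane, harmonic fields are conjugates of holomorphic functions. There, statements of this type are the classical contour-solid theorems of Tamrazov \cite{Tam} and of Gehring, Hayman and Hinkkanen \cite{GHH}, which include the planar Lipschitz and H\"older cases. They use the subharmonicity of $\log|U|$, which fails for $n\ge3$. For $v=0$, problem \eqref{weak} is a question of Rad\'o type; compare Kr\'al \cite{Kral}.

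\begin{rem}
Read $C^s$ as $C^{0,1}$ for $s=1$ and as $C^{1,1}$ for $s=2$. For $s>0$, the estimate $\|u\|_{C^s(B_{1/2})}\le C(\|v\|_{C^s(B_1)}+\|u\|_{L^1(B_1)})$ holds for all solutions of \eqref{weak} if and only if $1\le s\le2$. The positive part is Theorem \ref{thm2} together with Lemma \ref{gradbound}. For $s>2$ it fails for $u=(x_1^+)^2$, $v=x_1^2$, and for $s<1$ it fails by Example \ref{exlow}.
\end{rem}

\begin{rem}
We treat only the Laplacian, and we do not determine the best constants for $\omega(t)=t^\alpha$ with $\alpha<1$.
\end{rem}

\subsection{Notation and assumptions}
We write $B_r(x)$ for open balls and $B_r=B_r(0)$. Unless otherwise stated, $C$ and $c$ depend only on $n$, and subscripts indicate further dependence. For a vector field we set $(DU)_{ij}=\dd_jU_i$. The space of symmetric trace-free matrices is $\cH$, so harmonic fields are the smooth fields with $DU\in\cH$.

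We fix a radial, radially non-increasing $\varphi\in C_c^\infty(B_1)$ with integral one, and put $\varphi_r=r^{-n}\varphi(\cdot/r)$ and $U^r=U*\varphi_r$. We use Kirszbraun's theorem: a Lipschitz map from a subset of $\R^n$ into $\R^n$ extends to $\R^n$ with the same constant. After projecting onto a ball, the extension also keeps the same supremum norm.

\section{Discussion and background}
All three theorems concern the following class.

\begin{definition}
Let $D$ be open and $a,L\ge0$. Then $\cF(D;a,L)$ consists of the fields $U\in C(D;\R^n)$ for which there is a relatively closed set $E\subset D$ such that $U$ is a harmonic field in $D\setminus E$ and has modulus $a+Lt$ on $E$.
\end{definition}

If \eqref{weak} holds and $\nabla v$ has modulus $a+Lt$, then $U=\nabla(u-v)$ belongs to $\cF(B_1;a,L)$, with $E=\{\nabla u=0\}$.

For a matrix $B$ let
$$
Q(B)=B^T-B+(\tr B)I.
$$
The kernel of $Q$ is $\cH$. Every vector field satisfies, in the sense of distributions,
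\begin{equation}\label{identity}
\lap(U\cdot e)=\dv\big(Q(DU)e\big),\qquad e\in\R^n.
\end{equation}

Suppose first that $a=0$. Differentiating \eqref{identity} in the unit direction $e$ gives an equation in double divergence form for $\mu=e\cdot DUe-M$. It differs from Laplace's equation only on $E$. The main observation is that this equation is elliptic as soon as $M>(n-1)L$. By a Kato inequality $\mu^+$ is then a subsolution. Since $\mu^+$ vanishes on $E$, it is subharmonic. This leads to Theorem \ref{thm1} and to a Liouville theorem, without using \eqref{als}.

When $a>0$ the field need not be differentiable on $E$, and we argue scale by scale. We follow the dichotomy of \cite{ALS}: a large slope forces the coincidence set to be small, and then the changes of slope between scales are summable. Here the smallness has a different source. If the slope exceeds $(n-1)L$, the Liouville theorem makes $U$ almost affine, and this confines $E$ to a thin neighborhood of a graph.

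\section{Preliminaries}
The first two lemmas are standard iteration devices.

\begin{lem}\label{absorb}
Let $g\ge0$ be locally bounded in $B_1$, and let $\theta\in(0,1)$ and $k>0$. Suppose that $g(x)\le\theta\sup_{B_r(x)}g+Ar^{-k}$ whenever $\overline{B_r(x)}\subset B_1$. Then $g\le C_{\theta,k}A$ in $B_{7/8}$.
\end{lem}
\begin{proof}
Choose $q\in(0,1)$ with $q^k>\theta$, and apply the hypothesis successively with the radii $r_j=(1-q)q^j/16$, $j\ge0$. All the balls stay in $B_{15/16}$, and $\sum\theta^jr_j^{-k}<\infty$.
\end{proof}

\begin{lem}[De Giorgi]\label{DG}
Let $h\in W^{1,2}_{loc}(B_1)$ with $0\le h\le1$. Suppose that for all $0<s<t<1$ and $0<r<R<1$
\begin{equation}\label{DGclass}
\int_{B_r\cap\{s<h<t\}}|\nabla h|^2\le\frac{K}{(R-r)^2}\,|B_R\cap\{h<t\}|.
\end{equation}
There is $\eta=\eta(n,K)>0$ such that $|\{h<1\}|\le\eta$ implies $h\ge1/2$ a.e.\ in $B_{1/2}$.
\end{lem}
\begin{proof}
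Let $t_j=1/2+2^{-j-2}$, $m_j=|B_{t_j}\cap\{h<t_j\}|$ and $h_j=\min\{(t_j-h)^+,2^{-j-3}\}$. Let $\zeta$ be a cutoff between $B_{t_{j+1}}$ and $B_{(t_j+t_{j+1})/2}$. The Sobolev and Cauchy--Schwarz inequalities and \eqref{DGclass} give
$$
2^{-j-3}m_{j+1}^{(n-1)/n}\le C\|\nabla(\zeta h_j)\|_{L^1}\le C_K2^jm_j.
$$
Hence $m_j\to0$ if $m_0$ is small.
\end{proof}

The next lemma is a version of the alternative used in the regularity theory of degenerate equations; see \cite{DiB} and \cite{CF}.

\begin{lem}\label{decay}
There is $\theta\in[1/2,1)$, depending only on $n$, with the following property. Let $U\in C(B_r(z);\R^n)$ be a harmonic field outside a relatively closed set $E\ni z$. If $|U|\le M$ in $B_r(z)$ and $|U|\le M/4$ on $E$, then $|U|\le\theta M$ in $B_{r/4}(z)$.
\end{lem}
\begin{proof}
Assume $z=0$ and $r=M=1$. By rotation it suffices to bound $U_n$ from above. Outside $E$,
$$
|\nabla U_n|^2=\sum_{i<n}(\dd_iU_n\,\dd_nU_i-\dd_nU_n\,\dd_iU_i).
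$$
Let $0\le\beta\in C_c^\infty((1/3,2/3))$ and $\zeta\in C_c^\infty(B_1)$. Then $\zeta^2\beta(U_n)$ has compact support in $B_1\setminus E$, and integration by parts gives
$$
\int\zeta^2\beta(U_n)|\nabla U_n|^2=-\sum_{i<n}\int U_i\,\beta(U_n)\big(\dd_iU_n\,\dd_n(\zeta^2)-\dd_nU_n\,\dd_i(\zeta^2)\big).
$$
By Cauchy--Schwarz the left side is at most $C\int|\nabla\zeta|^2\beta(U_n)$. Let $\beta$ increase to the characteristic function of an interval. We find that the locally Lipschitz function $h=\min\{(3U_n-1)^+,1\}$ satisfies \eqref{DGclass} with $K=C$.

Since $h$ vanishes near $0$, Lemma \ref{DG}, rescaled to $B_{1/2}$, gives $|B_{1/2}\cap\{U_n<2/3\}|\ge c$. The function $\max\{U_n,1/3\}$ is subharmonic in $B_1$, being constant near $E$. The mean value inequality on $B_{3/4}(x)\supset B_{1/2}$ now gives $U_n(x)\le\theta$ for $x\in B_{1/4}$.
\end{proof}

\begin{lem}\label{compact}
Let $V_k\in\cF(B_{R_k};a_k,L_k)$ be locally uniformly bounded, with $R_k\to\infty$, $a_k\to0$ and $L_k\to L$. Then a subsequence converges locally uniformly to a field in $\cF(\R^n;0,L)$.
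\end{lem}
\begin{proof}
Let $E_k$ be the corresponding sets and fix $R$. Constants in this proof may depend on $R$ and on the sequence, but not on $k$. For $z\in E_k\cap B_{R+1}$ and $r\le1$ put $\phi(r)=\sup_{B_r(z)}|V_k-V_k(z)|$. By Lemma \ref{decay},
$$
\phi(r/4)\le\theta\max\{\phi(r),4(a_k+L_kr)\}.
$$
Hence $\phi(r)\le Cr^\alpha+8a_k$, where $4^{-\alpha}=\theta$.

Let $x,y\in B_R$ with $t=|x-y|<1/4$. If $B_{\sqrt t}(x)$ meets $E_k$, we get $|V_k(x)-V_k(y)|\le Ct^{\alpha/2}+16a_k$. Otherwise the gradient estimate for harmonic functions gives the bound $C\sqrt t$. By the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a continuous field $V$.

We may also assume that $\min\{\dist(\cdot,E_k),1\}$ converges locally uniformly. Then $V$ is $L$-Lipschitz on the zero set of the limit and is a harmonic field outside it.
\end{proof}

\begin{lem}\label{gradbound}
Assume \eqref{weak} and $|\nabla v|\le A$ in $B_1$. Then $U=\nabla(u-v)$ satisfies $|U|\le C(A+\|u\|_{L^1(B_1)})$ in $B_{7/8}$.
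\end{lem}
\begin{proof}
Let $\overline{B_r(x)}\subset B_1$ and $E=\{\nabla u=0\}$. If $B_{r/8}(x)$ misses $E$, then
$$
|U(x)|=|U^{r/8}(x)|\le A+Cr^{-n-1}\|u\|_{L^1(B_1)}.
$$
If it contains a point $z\in E$, then Lemma \ref{decay} in $B_{7r/8}(z)$ gives $|U(x)|\le\theta\max\{\sup_{B_r(x)}|U|,4A\}$. Now apply Lemma \ref{absorb}.
\end{proof}

\begin{lem}\label{sobolev}
If $U\in\cF(D;0,L)$, then $U\in W^{1,2}_{loc}(D)$ and $|DU|\le L$ a.e.\ on $E$. If $\overline{B_{2r}(x)}\subset D$, then
$$
r^{-n}\int_{B_r(x)}|DU|^2\le C\Big(L^2+r^{-2}\sup_{B_{2r}(x)}|U|^2\Big).
$$
\end{lem}
\begin{proof}
Let $V$ be an $L$-Lipschitz field that agrees with $U$ on $E\cap B_{2r}(x)$ and satisfies $|V|\le\sup_{B_{2r}(x)}|U|$. Put $F=U_i-V_i$ and $F_\tau=\operatorname{sgn}(F)(|F|-\tau)^+$ for $\tau>0$. If $\zeta\in C_c^\infty(B_{2r}(x))$, then $\zeta^2F_\tau$ is Lipschitz and has compact support outside $E$. Testing $\lap U_i=0$ with it gives
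$$
\int\zeta^2|\nabla F_\tau|^2\le C\int\big(L^2\zeta^2+F^2|\nabla\zeta|^2\big).
$$
Let $\tau\to0$, and recall that $\nabla F=0$ a.e.\ on $\{F=0\}$.
\end{proof}

\section{Large derivatives are subharmonic}
We need a Kato inequality for an operator with measurable coefficients. We derive it from the positivity of the resolvent, as in semigroup theory (compare \cite{Ar}). The special form of the operator makes the resolvent available in $L^2$.

\begin{lem}\label{kato}
Let $b\in L^\infty(\R^n;\R^n)$ and $c_0>0$. Suppose that $|\xi|^2+(b(x)\cdot\xi)\xi_n\ge c_0|\xi|^2$ for a.e.\ $x$ and all $\xi$, and put $\cL=\lap+b\cdot\nabla\dd_n$. If $\mu\in L^2_{loc}(D)$ and $\int\mu\,\cL\zeta=0$ for all $\zeta\in C_c^\infty(D)$, then
$$
\int\mu^+\cL\zeta\ge0\qquad\text{for all }0\le\zeta\in C_c^\infty(D).
$$
\end{lem}
\begin{proof}
Here $\|\cdot\|$ is the norm of $L^2(\R^n)$ and $0<t\le1$. Constants may depend on everything except $t$.

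\medskip\noindent{\bf Step 1) The resolvent.}
Let $\psi\in W^{2,2}(\R^n)$ and $F=\psi-t\cL\psi$. Multiply by $-\dd_{nn}\psi$ and use $\int\lap\psi\,\dd_{nn}\psi=\int|\nabla\dd_n\psi|^2$. The hypothesis on $b$, with $\xi=\nabla\dd_n\psi$, gives $c_0t\|\nabla\dd_n\psi\|\le\|F\|$. Thus $\|\psi-t\lap\psi\|\le C\|F\|$, and by the Fourier transform
\begin{equation}\label{resolvent}
\|\psi\|+t^{1/2}\|\nabla\psi\|+t\|D^2\psi\|\le C\|F\|.
\end{equation}
This constant depends only on $n$, $c_0$ and $\|b\|_{L^\infty}$. The estimate is therefore uniform over the coefficients $sb$, $0\le s\le1$, and over the mollifications $b^r$. By the method of continuity, $R_t=(I-t\cL)^{-1}:L^2\to W^{2,2}$ exists.

Let $R_{t,r}$ be the resolvent for $b^r$. If $0\le F\in C_c^\infty$, then $R_{t,r}F$ lies in every $W^{k,2}(\R^n)$. It is thus smooth and tends to zero at infinity, so it is non-negative by the maximum principle. Also
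$$
R_{t,r}F-R_tF=tR_{t,r}\big((b^r-b)\cdot\nabla\dd_nR_tF\big)\to0\quad\text{in }L^2\text{ as }r\to0.
$$
Hence $R_t$ preserves non-negativity. For $F\in W^{2,2}$ we have $R_tF-F=tR_t\cL F$. By density, $R_t\to I$ strongly in $L^2$ as $t\to0$.

\medskip\noindent{\bf Step 2) The inequality.}
Fix $\zeta\ge0$, and choose $0\le\chi\in C_c^\infty(D)$ equal to one near $\supp\zeta$. Let $F$ equal $\zeta$ on $\{\mu>0\}$ and zero elsewhere, and put $\psi=R_tF$. Then $0\le\psi\le R_t\zeta$ and $\mu F=\mu^+\zeta$. Therefore
\begin{align*}
\int\chi\mu^+R_t\cL\zeta&=\frac1t\int\chi\mu^+(R_t\zeta-\zeta)\ge\frac1t\int\chi\mu(\psi-F)\\
&=\int\chi\mu\,\cL\psi=-\int\mu\,[\cL,\chi]\psi.
\end{align*}
The last step uses the equation for $\mu$ with the test function $\chi\psi\in W^{2,2}$. The left side tends to $\int\mu^+\cL\zeta$ as $t\to0$.

The commutator $[\cL,\chi]$ is of first order, with bounded coefficients supported in $\supp\nabla\chi$. Choose $\chi_1,\chi_2\in C_c^\infty(\R^n\setminus\supp\zeta)$ with $\chi_1=1$ near $\supp\nabla\chi$ and $\chi_2=1$ near $\supp\chi_1$. Since $\chi_iF=0$, we have $\chi_i\psi=-tR_t[\cL,\chi_i]\psi$. By \eqref{resolvent},
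$$
\|\chi_1\psi\|_{W^{1,2}}\le Ct^{1/2}\|\chi_2\psi\|_{W^{1,2}}\le Ct\|\psi\|_{W^{1,2}}\le Ct^{1/2}.
$$
So the commutator term tends to zero.
\end{proof}

For $U\in\cF(D;0,L)$ and a unit vector $e$ we write
\begin{equation}\label{defg}
p=e\cdot DUe,\qquad q=Q(DU)e,\qquad g=\big(p-(n-1)L\big)^+.
\end{equation}
Then $q=0$ outside $E$, and $g=0$ a.e.\ on $E$ by Lemma \ref{sobolev}. By \eqref{identity},
\begin{equation}\label{pq}
\int p\,\lap\zeta=\int q\cdot\nabla\dd_e\zeta,\qquad\zeta\in C_c^\infty(D).
\end{equation}

\begin{prop}\label{subharm}
If $U\in\cF(D;0,L)$, then $g$ agrees a.e.\ with a subharmonic function. Consequently, if $\overline{B_{4r}(x)}\subset D$,
\begin{equation}\label{lipest}
\|DU\|_{L^\infty(B_r(x))}\le C\Big(L+r^{-1}\sup_{B_{4r}(x)}|U|\Big).
\end{equation}
\end{prop}
\begin{proof}
Let $e=e_n$. We claim that for every matrix $B$ and every unit vector $\xi$
\begin{equation}\label{matrix}
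B_{nn}-\big(\xi\cdot Q(B)e_n\big)\xi_n\le(n-1)|B|.
\end{equation}
After a rotation fixing $e_n$ we have $\xi=\xi_1e_1+\xi_ne_n$. The left side is then $B_{nn}-\xi_1\xi_n(B_{n1}-B_{1n})-\xi_n^2\tr B$, which equals
$$
(\xi_1e_n+\xi_ne_1)\cdot B(\xi_1e_n-\xi_ne_1)-\xi_n^2\sum_{1<k<n}B_{kk}.
$$
Each of these $n-1$ terms is at most $|B|$ in absolute value, which proves \eqref{matrix}.

Fix $M>(n-1)L$ and put $\mu=p-M$. Let $b=q/(M-p)$ on $E$ and $b=0$ elsewhere in $\R^n$. By Lemma \ref{sobolev}, $M-L\le M-p\le M+L$ a.e.\ on $E$, and $b$ is bounded. By \eqref{matrix}, a.e.\ on $E$,
$$
1+(b\cdot\xi)\xi_n\ge\frac{M-(n-1)L}{M+L}>0\qquad\text{for }|\xi|=1.
$$
Since $\mu b=-q$, identity \eqref{pq} says that $\int\mu\,\cL\zeta=0$. Since $\mu^+b=0$ a.e., Lemma \ref{kato} gives $\lap\mu^+\ge0$. Now let $M\downarrow(n-1)L$.

Outside $E$ the matrix $DU$ is symmetric, so $|DU|=\sup_e|e\cdot DUe|$ there. Hence \eqref{lipest} follows from Lemma \ref{sobolev} and the mean value inequality for the functions $g$ associated with $U$ and $-U$.
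\end{proof}

From now on $g$ denotes the upper semicontinuous subharmonic representative.

\begin{prop}\label{rigid}
Let $U\in\cF(D;0,L)$.
\begin{enumerate}
\item The function $g$ is continuous, and $U$ is a harmonic field in $\{g>0\}$.
\item Suppose that $D=\R^n$ and that $U$ grows at most linearly. Then either $\Lip(U;\R^n)\le(n-1)L$, or $U$ is affine with $DU\in\cH$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $|DU|\le S$ a.e.\ in $B_R(x)\subset D$, where $S\ge(n-1)L$, and let $0<\tau\le S$. We claim: {\sl if the density of $\{g<\tau\}$ in $B_R(x)$ is below a constant depending only on $n$ and $S/\tau$, then $U$ is a harmonic field in $B_{R/2}(x)$.}

By scaling let $B_R(x)=B_1$. Being bounded and subharmonic, $g$ lies in $W^{1,2}_{loc}$. For $0<s<t<\tau$ define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''=\chi_{(s,t)}$, and put
$$
\ell=(t-s)\Big(p-(n-1)L-\frac{s+t}2\Big).
$$
Let $0\le\zeta\in C_c^\infty(B_1)$. Test $\lap g\ge0$ with $\zeta\Phi'(g)$ and then use \eqref{pq}:
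$$
\int_{\{s<g<t\}}\zeta|\nabla g|^2\le\int\Phi(g)\lap\zeta=\int(\Phi(g)-\ell)\lap\zeta+(t-s)\int q\cdot\nabla\dd_e\zeta.
$$
Both $\Phi(g)-\ell$ and $q$ vanish a.e.\ on $\{g\ge t\}$. The right side is therefore at most $CS^2\int_{\{g<t\}}|D^2\zeta|$. So $h=\min\{g/\tau,1\}$ satisfies \eqref{DGclass} with $K=C(S/\tau)^2$. By Lemma \ref{DG}, $g>0$ a.e.\ in $B_{1/2}$, whence $|E\cap B_{1/2}|=0$. Thus $Q(DU)=0$ a.e.\ in $B_{1/2}$, and the claim follows from \eqref{identity} and Weyl's lemma.

(1) Let $g(x)=2\tau>0$. By upper semicontinuity and the mean value inequality, $\{g<\tau\}$ has density zero at $x$. By the claim, $U$ is a harmonic field near $x$, so $g$ is continuous there. At its zeros $g$ is continuous because it is non-negative and upper semicontinuous.

(2) By \eqref{lipest}, $DU$ is bounded in $\R^n$. If $\Lip(U;\R^n)>(n-1)L$, then one of the functions $g$ associated with $\pm U$ has supremum $2\tau>0$. The averages over $B_R$ of a bounded subharmonic function tend to its supremum as $R\to\infty$. So the density of $\{g<\tau\}$ in $B_R$ tends to zero. By the claim, $U$ is a harmonic field in $\R^n$, and hence affine.
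\end{proof}

\section{Proof of Theorem 1}
\begin{proof}[Proof of Theorem \ref{thm1}]
Let $L$ be any bound for $\|D^2v\|_{L^\infty(B_1)}$, let $m=\|u\|_{L^1(B_1)}$, and put $U=\nabla(u-v)\in\cF(B_1;0,L)$. After subtracting a linear function from $v$, we have $|\nabla v|\le L$. Lemma \ref{gradbound} and \eqref{lipest} give the rough bound
\begin{equation}\label{rough}
|D^2u|\le C(L+m)\quad\text{a.e.\ in }B_{1/2}.
\end{equation}
Moreover, almost everywhere,
\begin{equation}\label{byg}
|D^2u|\le L+|DU|\le nL+\sup g,
\end{equation}
where the supremum is over the functions \eqref{defg} associated with $\pm U$ and with all directions $e$.

If $x^0\in\supp\lap(u-v)$, then by Proposition \ref{rigid} each $g$ is continuous and vanishes at $x^0$. Since $DU$ is locally bounded, $g$ is Lipschitz in $e$, uniformly near $x^0$. Thus \eqref{byg} gives \eqref{atfb}.

For \eqref{sharp} we need $g\le Cm$ in $B_{1/2}$. Since $(-u,-v)$ also satisfies \eqref{weak}, we only consider the sign $+$. It is enough to find $\eta=\eta(n)\in(0,1/2)$ such that every solution satisfies
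\begin{equation}\label{onestep}
g(0)\le(1-\eta)\sup_{B_1}g+Cm.
\end{equation}
Indeed, applying this to $r^{-2}u(x+r\,\cdot)$ and $r^{-2}v(x+r\,\cdot)$, with the same $L$, gives the hypothesis of Lemma \ref{absorb} with $A=Cm$ and $k=n+2$.

Let $G=\sup_{B_1}g$ and assume $g(0)>(1-\eta)G$, as otherwise there is nothing to prove. The mean of $g$ over every sphere centered at $0$ then exceeds $(1-\eta)G$. In particular the relatively closed set $Z=\{g=0\}$ has measure at most $\eta|B_1|$. By the definition of $g$,
\begin{equation}\label{uee}
\dd_{ee}u\ge g+(n-2)L\quad\text{a.e.\ outside }Z.
\end{equation}

\medskip\noindent{\bf Case 1) $n\ge3$.} By \eqref{uee} and \eqref{rough},
$$
Cm\ge\int\varphi_{1/2}\,\dd_{ee}u\ge L-C\eta(L+m).
$$
For small $\eta$ this gives $L\le Cm$. Then $g(0)\le Cm$ by \eqref{rough} and \eqref{uee}.

\medskip\noindent{\bf Case 2) $n=2$.} Let $\zeta$ be a cutoff between $B_{1/2}$ and $B_1$. Since $\lap(g^2)\ge2|\nabla g|^2$,
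$$
\int_{B_{1/2}}|\nabla g|^2\le\frac12\int(g^2-G^2)\lap\zeta\le CG\int_{B_1}(G-g)\le C\eta G^2.
$$
Suppose that every circle $\dd B_r$ with $1/4<r<1/2$ meets $Z$. Then $g$ oscillates by at least $G/2$ on each of them, and the left side is at least $cG^2$. This is impossible for small $\eta$. So $g>0$ in a neighborhood of one such circle $\dd B_r$.

Take now $0\le\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_r$ and $\nabla\zeta$ supported in that neighborhood. There $g=p-L$ and $q=0$, so \eqref{pq} gives $\int g\lap\zeta=0$. Hence the measure $\lap g\ge0$ vanishes in $B_r$, and $g$ is harmonic and positive there. By \eqref{uee},
$$
g(0)=\int\varphi_{1/4}\,g\le\int\varphi_{1/4}\,\dd_{ee}u\le Cm.
$$

This proves \eqref{onestep}, and with it \eqref{sharp}. The factor $n$ is optimal by Example \ref{exsharp}.
\end{proof}

\section{Proof of Theorems 2 and 3}
For a bounded continuous field $U$ in $B_r(x)$, define the \emph{slope} and the \emph{excess}
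$$
\sigma(x,r)=\frac1r\sup_{B_r(x)}|U-U(x)|,\qquad\gamma(x,r)=\min_P\frac1r\sup_{B_r(x)}|U-P|,
$$
where $P$ ranges over affine maps with $DP\in\cH$. If $P$ is a minimizer and $B_t(y)\subset B_r(x)$, then
\begin{equation}\label{slopecomp}
\big|\sigma(y,t)-|DP|\big|\le\frac{2r}t\gamma(x,r).
\end{equation}
Since mollification preserves affine maps, also
\begin{equation}\label{mollcomp}
|U^r(x)-U(x)|\le2r\gamma(x,r),\qquad|DU^r(x)-DP|\le C\gamma(x,r).
\end{equation}

We first show that, where the slope is large, the excess at one scale is at most half of the largest excess at two neighboring scales.

\begin{lem}\label{halving}
There are $K=K(n)\ge8$ and, for each $\delta\in(0,1)$, a number $\lambda=\lambda(n,\delta)\in(0,1/K)$ with the following property. Let $U\in\cF(B_{Kr}(x);a,L)$ be bounded, with $a\le\lambda r$ and $L+\delta\le\sigma(x,r)\le2$. Suppose that $\Gamma\le\delta\lambda/(16K)$ and
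$$
\gamma(x,Kr)\le\Gamma,\qquad\gamma(y,\lambda r)\le\Gamma\quad\text{for all }y\in B_{Kr/2}(x).
$$
Then $\gamma(x,r)\le\Gamma/2$.
\end{lem}
\begin{proof}
By scaling let $x=0$ and $r=1$. Let $P$ be a minimizer for $\gamma(0,K)$ and $A=DP$. By \eqref{slopecomp}, $L+\delta/2\le|A|\le3$. For $y,z\in E$,
$$
|A(y-z)|\le|U(y)-U(z)|+2K\Gamma\le L|y-z|+2\lambda.
$$
Hence $|A(y-z)|\le L|y-z|+12\lambda$ for $y,z$ in the set
$$
T=\{y\in B_{K/2}:\dist(y,E)<\lambda\}.
$$
Choose a unit vector $e$ with $|Ae|=|A|$. Every line parallel to $e$ meets $T$ in a set of diameter at most $24\lambda/\delta$. So $|T|\le CK^{n-1}\lambda/\delta$. Given $K$ and $\delta$, we choose $\lambda<1/K$ so small that this bound is at most $K^{-n}$.

Let $W=U^\lambda$. In $B_{K/2}\setminus T$ the matrix $DW$ is an average of matrices in $\cH$. Together with \eqref{mollcomp}, this gives
$$
|W-U|\le2\lambda\Gamma,\qquad|Q(DW)|\le C\Gamma\chi_T\qquad\text{in }B_{K/2}.
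$$
Let $N$ be the fundamental solution of $\lap$, and define a field $Y$ by $Y_i=\dv\big(N*(\chi_TQ(DW)e_i)\big)$. By \eqref{identity}, $\lap Y=\lap W$ in $B_{K/2}$. Moreover
$$
|Y(y)|\le C\Gamma\int_T|y-z|^{1-n}\,dz\le C\Gamma|T|^{1/n}\le C\Gamma/K.
$$
The components of $W-Y-P$ are harmonic in $B_{K/2}$ and bounded by $CK\Gamma$. Their second derivatives are thus bounded by $C\Gamma/K$ in $B_1$. By Taylor's formula there is an affine map $P'$ with
$$
|W-P'|+|U-P'|\le C\Gamma/K\quad\text{in }B_1.
$$
Finally,
$$
|Q(DP')|\le\Big|\int\varphi\,Q(DW)\Big|+\Big|\int\varphi\,Q\big(D(W-P')\big)\Big|\le C\Gamma|T|+C\Gamma/K,
$$
where we integrated by parts in the second term. So $DP'$ is within $C\Gamma/K$ of $\cH$, and $\gamma(0,1)\le C\Gamma/K$. As $C$ depends only on $n$, we may take $K=\max\{8,2C\}$.
\end{proof}

\begin{prop}\label{multi}
For every $\delta\in(0,1)$ there is $\eta=\eta(n,\delta)\in(0,1/4)$ such that the following holds. Let $U\in\cF(B_R;a,L)$ and $0<\rho\le\eta R$, and suppose that $|U(x)-U(y)|\le S(\rho+|x-y|)$ for all $x,y\in B_R$. Then
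$$
\sigma(0,\rho)\le\max\Big\{(n-1)L,\sup_{\eta R/2<r\le\eta R}|DU^r(0)|\Big\}+3\delta S+\frac{2a}{\eta\rho}.
$$
\end{prop}
\begin{proof}
The case $S=0$ is trivial. Replacing $U$ by $U(\rho\,\cdot)/(S\rho)$, we may assume $S=\rho=1$. Then $\sigma(x,r)\le2$ for $r\ge1$, so we may also assume $a\le\eta$ and $L\le2$. Take $K$ and $\lambda$ from Lemma \ref{halving}. Let $0<\kappa\le\delta\lambda/(16K)$ be a number to be fixed in Step 3, depending only on $n$ and $\delta$. Put
$$
t_j=(n-1)L+(2-2^{-j})\delta,\qquad t_\infty=(n-1)L+2\delta.
$$

\medskip\noindent{\bf Step 1) Large slope implies small excess.}
We can choose $\eta\le1/(2K)$ so that, whenever $|x|\le R/2$ and $1\le r\le\eta R$,
\begin{equation}\label{flat}
\sigma(x,r)\ge t_0\quad\Longrightarrow\quad\gamma(x,r')\le\kappa\ \text{ for all }r'\in[r,Kr].
\end{equation}
Otherwise there are counterexamples with $\eta_k\to0$. For the $k$-th one put $V_k(z)=(U(x+rz)-U(x))/r$. Then $V_k\in\cF(B_{1/(2\eta_k)};\eta_k,L_k)$ and $|V_k(z)|\le1+|z|$. By Lemma \ref{compact}, a subsequence converges to some $V\in\cF(\R^n;0,L_\infty)$ with $V(0)=0$ and $\sup_{B_1}|V|\ge(n-1)L_\infty+\delta$. By Proposition \ref{rigid}, $V$ is linear with $DV\in\cH$. The uniform convergence in $B_K$ gives a contradiction.

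\medskip\noindent{\bf Step 2) Geometric decay.}
Let
$$
\cA_j=\{(x,r):\ \lambda^{-j}\le r\le K^{-j}\eta R,\ \ |x|+K^jr\le R/2\}.
$$
These sets decrease with $j$. We claim that for all $j\ge0$
\begin{equation}\label{geom}
(x,r)\in\cA_j\ \text{ and }\ \sigma(x,r)\ge t_j\quad\Longrightarrow\quad\gamma(x,r)\le2^{-j}\kappa.
\end{equation}
For $j=0$ this is \eqref{flat}. Assume it for all indices up to $j$, and let $(x,r)\in\cA_{j+1}$ with $\sigma(x,r)\ge t_{j+1}$. Call $(x,Kr)$ and the pairs $(y,\lambda r)$, $y\in B_{Kr/2}(x)$, the \emph{neighbors} of $(x,r)$. They all belong to $\cA_j$.

Suppose that $\gamma(x,Kr)\le2^{-i}\kappa$ for some $0\le i\le j$. By \eqref{slopecomp}, every neighbor then has slope at least
$$
t_{j+1}-\frac{4K}\lambda2^{-i}\kappa\ge t_{j+1}-2^{-i-2}\delta\ge t_{\min\{i+1,j\}}.
$$
By the induction hypothesis, every neighbor has excess at most $2^{-\min\{i+1,j\}}\kappa$. The supposition holds for $i=0$ by \eqref{flat}. Since $(x,Kr)$ is itself a neighbor, it holds successively for all $i\le j$. So all neighbors have excess at most $2^{-j}\kappa$. As $a\le1\le\lambda r$, Lemma \ref{halving} gives \eqref{geom} for $j+1$.

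\medskip\noindent{\bf Step 3) Summation.}
Let $J$ be the integer with $2^J\le\eta R<2^{J+1}$. We may assume $\sigma(0,1)\ge t_\infty$. Let $k\le J$ be the largest index such that $\sigma(0,2^i)\ge t_\infty$ for all $0\le i\le k$. We have $(0,2^i)\in\cA_j$ whenever $\lambda^{-j}\le2^{\min\{i,J-i\}}$. Therefore \eqref{geom} gives, with $\beta=1/\log_2(1/\lambda)$,
$$
\gamma(0,2^i)\le2\kappa\,2^{-\beta\min\{i,J-i\}},\qquad0\le i\le k.
$$
By \eqref{slopecomp}, $|\sigma(0,2^{i-1})-\sigma(0,2^i)|\le6\gamma(0,2^i)$. Summing, we obtain
$$
\sigma(0,1)\le\sigma(0,2^k)+C_\delta\kappa.
$$
If $k<J$, then $\sigma(0,2^{k+1})<t_\infty$, and $\gamma(0,2^{k+1})\le\kappa$ by \eqref{flat} with $r=2^k$. Hence $\sigma(0,2^k)\le t_\infty+6\kappa$. If $k=J$, then \eqref{slopecomp} and \eqref{mollcomp} give $\sigma(0,r)\le|DU^r(0)|+C\kappa$ for $r=2^J$. In both cases the proposition follows once $\kappa$ is small in terms of $n$ and $\delta$.
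\end{proof}

If $\omega$ is a modulus and $t_*>0$, a supporting line gives $a,L\ge0$ with $\omega(t)\le a+Lt$ for all $t$ and equality at $t_*$. Taking $t_*=|x-y|$ and $\e=1$, we see that the assertions about general moduli follow from \eqref{twopar} and \eqref{solid}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\omega(t)=a+Lt$ and $m=\|u\|_{L^1(B_1)}$. We may assume $\nabla v(0)=0$. Then $U=\nabla(u-v)\in\cF(B_1;a,L)$, and $|U|\le C(a+L+m)$ in $B_{7/8}$ by Lemma \ref{gradbound}. We also have
\begin{equation}\label{topscale}
|DU^r(x)|\le L+C(a+m)r^{-n-2}\qquad\text{if }B_r(x)\subset B_1.
\end{equation}
Indeed, the contribution of $u$ is at most $Cmr^{-n-2}$. For $v$, the derivative of $x\mapsto\int_{B_t(x)}\nabla v$ in a unit direction $e$ is the integral, over the chords of $B_t(x)$ parallel to $e$, of the difference of $\nabla v$ at the two endpoints. Its norm is at most $L|B_t|+Cat^{n-1}$. Since $\varphi_r$ is a positive superposition of the functions $\chi_{B_t}$, $t<r$, the contribution of $v$ is at most $L+Ca/r$.

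Let $0<3\delta\le2^{-n-3}$, take $\eta$ from Proposition \ref{multi}, and let $0<\rho\le\eta/8$. Put
$$
R_j=2^{-j-3},\qquad D_j=B_{3/4-2R_j},\qquad S_j=\sup_{x\in D_j}\sigma(x,\rho).
$$
Then $D_0=B_{1/2}$ and $S_j\le C(a+L+m)/\rho$. If $x\in D_j$, then $B_{R_j}(x)\subset D_{j+1}$. Dividing a segment into pieces of length at most $\rho$ shows that $|U(y)-U(z)|\le S_{j+1}(\rho+|y-z|)$ in that ball. As long as $\rho\le\eta R_j$, Proposition \ref{multi} and \eqref{topscale} give
$$
S_j\le(n-1)L+3\delta S_{j+1}+C_\delta\big(a/\rho+2^{(n+2)j}(a+m)\big).
$$
We iterate up to the first index $J$ with $\eta R_J<\rho$. For this index $(3\delta)^J\le4^{-J}\le C_\delta\rho^2$. Hence
$$
S_0\le\frac{(n-1)L}{1-3\delta}+C_\delta\big(a/\rho+m+\rho L\big).
$$
Choose first $\delta$ and then $\rho_0$ small, depending on $n$ and $\e$. For $x,y\in B_{1/2}$ with $\rho=|x-y|\le\rho_0$ we obtain
$$
|U(x)-U(y)|\le(n-1+\e)L|x-y|+C_\e(a+m|x-y|).
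$$
Any segment in $B_{1/2}$ splits into at most $1+1/\rho_0$ such pieces. So this holds for all $x,y\in B_{1/2}$, with a larger $C_\e$. Adding the modulus of $\nabla v$ gives \eqref{twopar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $0<\delta<1/6$. There is a bounded $(1+\delta)L$-Lipschitz field $V$ on $\R^n$ with $|U-V|\le4a/\delta$ on $\dd\Omega$. For $a=0$ this is Kirszbraun's theorem, and for $L=0$ a constant will do. Otherwise take a maximal $a/(\delta L)$-separated subset of $\dd\Omega$. On it $U$ is $(1+\delta)L$-Lipschitz, and we let $V$ be a Kirszbraun extension.

By Tietze's theorem and projection onto a ball, $U-V$ extends continuously from $\dd\Omega$ to $\R^n\setminus\Omega$ with the same bound. This extends $U$ to a bounded field in $\cF(\R^n;8a/\delta,(1+\delta)L)$, with $E=\R^n\setminus\Omega$.

Fix $\rho>0$ and let $S=\sup_{x\in\R^n}\sigma(x,\rho)<\infty$. As above, $|U(y)-U(z)|\le S(\rho+|y-z|)$. Apply Proposition \ref{multi} about an arbitrary point and let $R\to\infty$. Since $U$ is bounded, $DU^r\to0$ as $r\to\infty$. Thus
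$$
S\le(n-1)(1+\delta)L+3\delta S+C_\delta a/\rho.
$$
Taking $\delta$ small and $\rho=|x-y|$ proves \eqref{solid}. For $a=0$ we may let $\e\to0$, which gives the Lipschitz bound. The two sharpness statements are Examples \ref{exsharp} and \ref{exeps}.
\end{proof}

\section{Appendix}
We collect the examples which show that the results are optimal.

\begin{ex}[The factors $n$ and $n-1$]\label{exsharp}
Let $v$ and $u$ be radial functions on $\R^n$, with $v'(r)=\min\{r,2\}$, $u=0$ for $r\le1$, and $u'(r)=v'(r)-r^{1-n}$ for $r>1$. Then $\lap u=(\lap v)\chi_{\{u\ne0\}}$ and
$$
\|D^2v\|_{L^\infty}=1,\qquad u''(1^+)=n,\qquad0\le u(x)\le2|x|.
$$
The rescalings $\tau^2u(x/\tau)$ and $\tau^2v(x/\tau)$ solve \eqref{main} with the same values of the second derivatives. The $L^1(B_1)$ norm of the first tends to zero with $\tau$. So the factor $n$ in \eqref{sharp} is optimal.

Similarly, $V(x)=-x/|x|^n$ is a harmonic field in $\Omega=\{1<|x|<4\}$. It has Lipschitz constant $1$ on $\dd\Omega$, and $|DV|=n-1$ on $\dd B_1$.
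\end{ex}

\begin{ex}[No estimate below Lipschitz data]\label{exlow}
Let $h\in C(\overline{B_1})$ vanish on $\overline{B_\kappa}$, equal one on $\dd B_1$, and be harmonic in between. Take a smooth $\beta$ with $\beta=0$ on $(-\infty,1]$, $\beta>0$ on $(1,\infty)$ and $\beta(t)=t$ for $t\ge2$. Put $\beta_\tau(t)=\tau\beta(t/\tau)$ and
$$
u=\beta_{2\tau}(h),\qquad v=\beta_{2\tau}(h)-\beta_\tau(h).
$$
These functions are smooth and $u-v=h$ on $\{u\ne0\}=\{h>2\tau\}$, so \eqref{main} holds. We have $|v|\le C\tau$ and $|\nabla v|\le C_\kappa$. Given $\alpha<1$, we can therefore choose $\tau<\kappa$ with $\|v\|_{C^{0,\alpha}(B_1)}\le1$. As $\kappa\to0$ the functions $u$ stay bounded, vanish at the origin, and tend to one at every other point. They have no common modulus of continuity.
\end{ex}

\begin{ex}[The $\e$ in \eqref{solid} is needed]\label{exeps}
Let $\Omega$ and $V$ be as in Example \ref{exsharp}, let $\tau>0$ be small, and write $x^*=x/|x|^2$. For $|y|\le1$ put
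$$
z(y)=1+\tau-y_n+iy_1,\qquad k(y)=\operatorname{Re}\big(z(y)\log z(y)\big).
$$
Then $k$ is harmonic and bounded, and $\nabla k=-e_n\log|z|+O(1)$, uniformly in $\tau$. Also $\tau\le|z|\le4$ and $|y-e_n|^2\le2|z(y)|$. The Kelvin transform $h(x)=|x|^{2-n}k(x^*)$ is harmonic in $\Omega$, and on $\overline\Omega$
$$
\nabla h(x)=|x|^{-n}\Big(I-2\frac{x\otimes x}{|x|^2}\Big)\nabla k(x^*)+O(1)=e_n\log|z(x^*)|+O(1).
$$
Let $U=V+\tau\nabla h$.

Take $x,y\in\dd B_1$ with $|z(x)|\ge|z(y)|$, and put $d=|x-y|$ and $\ell=\log|z(x)/z(y)|$. Then $U(x)-U(y)=y-x+\tau\ell e_n+O(\tau)$. Moreover
$$
\ell\le\log(1+d/\tau)\le\sqrt{d/\tau},\qquad\ell|y-e_n|\le C,\qquad|x_n-y_n|\le d|y-e_n|+d^2/2.
$$
Hence $|y-x+\tau\ell e_n|^2\le(1+C\tau\log(1/\tau))d^2+C\tau d$. So $U$ has modulus $a+Lt$ on $\dd B_1$, with
$$
a=C\tau,\qquad L=1+C\tau\log(1/\tau).
$$
The same modulus works on all of $\dd\Omega$. Indeed $U=V+O(\tau)$ on $\dd B_4$, while $|U|\le3/2$ on $\dd\Omega$ and the two spheres are at distance $3$.

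On the other hand, for $t=\sqrt\tau$,
$$
U_n((1+t)e_n)-U_n(e_n)=(n-1)t+\frac\tau2\log\frac1\tau+O(\tau).
$$
For any fixed $C_0$, this exceeds $(n-1)Lt+C_0a=(n-1)t+O(\tau)$ when $\tau$ is small.
\end{ex}

\end{document}
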